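# Deciding Foldings and Convex Unfoldings between Polygons and Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide in polynomial time whether a simple polygon folds to a convex polyhedron, with no restriction on how its perimeter is glued, and that its combinatorially distinct foldings can be listed with polynomial delay. In the other direction, deciding whether a convex polyhedron unfolds to a convex polygon is NP-hard. This answers two questions asked by Demaine, Demaine, Lubiw, and O'Rourke in 2001.

## 1 Introduction

Given a paper polygon, can its perimeter be taped to itself so that the paper becomes the surface of a convex polyhedron? Given a convex polyhedron, can it be cut open to a convex polygon? We study the complexity of both questions. As in [DDLO02], *polygons* are simple, *polytopes* are convex polyhedra (including doubly covered convex polygons), and cuts need not follow edges.

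Lubiw and O'Rourke [LO96] solved the first problem in polynomial time for gluings that match whole edges to whole edges. In general, however, a vertex may land anywhere inside an edge. Demaine, Demaine, Lubiw, and O'Rourke [DDLO02] showed that a polygon can have exponentially many combinatorially distinct gluings, and that gluings can come in continuous families. The known algorithms for the general problem take exponential time [DDLO02], [DO07, Ch. 25]. Later work gives pseudopolynomial algorithms for certain prescribed targets, such as boxes and Platonic solids [KKHU21]. Convex unfoldings were first studied by Shephard [She75], and necessary conditions for them appear in [DDLO00].

The paper [DDLO02] ends with four algorithmic problems. The first two concern reconstructing a polytope in space (see [BI08, KPD09]). The last two are the questions above. Our results are these:

1. Whether an $n$-gon folds to a polytope can be decided in $O(n^5\log n)$ operations on its lengths and angles (Theorem 3). For rational vertex coordinates the problem is in P, even though the edge lengths are square roots (Theorem 4).
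2. All gluing trees of a polygon can be listed with polynomial delay (Theorem 5).
3. Deciding whether a polytope has a convex unfolding is NP-hard (Theorem 6).

The obstacle to a folding algorithm is that a stretch of boundary may be shortened, by pinching off pieces, before it is glued along an edge. The possible shortened lengths behave like subset sums. Our key observation is that *if the stretch turns by less than $\pi$, then all ways of shortening it give the same length*. We prove this by rounding the angles to multiples of $\pi$, using the integrality of network flows. Since a polytope has only $4\pi$ of curvature, only polynomially many lengths can arise.

Throughout, $P$ is a polygon with $n$ vertices and boundary $\partial P$, and $Q$ is a polytope.

## 2 Aleksandrov Gluings

Parametrize $\partial P$ counterclockwise by arc length, periodically with period $L$, and identify points with their parameters. The vertices are $v_i$ for $i\in\mathbb Z$, with $v_{i+n}=v_i+L$. The edge $e_i$ is the open interval $(v_i,v_{i+1})$, and its points are *edge points*. Let $\alpha(x)\in(0,2\pi)$ be the interior angle at $x$, which equals $\pi$ exactly at edge points. Choose the edge directions $\theta_i\in\mathbb R$ so that
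$$\theta_i-\theta_{i-1}=\pi-\alpha(v_i),\qquad \theta_{i+n}=\theta_i+2\pi .$$

A length-preserving gluing of $\partial P$ produces a sphere exactly when it makes $\partial P$ walk once around a finite metric tree, traversing each arc once in each direction [DDLO02]. The points sent to one point of the tree form a *class*. A point of degree $d$ has a class of size $d$, and distinct classes do not interleave around $\partial P$. The *angle* of a class is the sum of its angles, and its *curvature* is $2\pi$ minus its angle.

By Aleksandrov's theorem [Ale05], the sphere is the surface of a polytope if and only if every class has angle at most $2\pi$. From now on *gluing* means such an Aleksandrov gluing, and $P$ *folds* if it has one. The angle bound leaves three kinds of classes:

- a pair of edge points, of curvature $0$;
- a single edge point, called a *fold point*, of curvature $\pi$;
- one or more vertices, together with at most one edge point.

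Classes of the last two kinds are the *nodes* of the combinatorial *gluing tree* of [DDLO02]. Each is labeled by the vertices and edges that it meets.

These definitions, and all our arguments about folding, use only the cyclic list of positive edge lengths and of angles with total turn $2\pi$. They never use that the list closes up in the plane. This will matter in Theorem 4.

## 3 Combinatorial Structure

This section answers two questions:

1. Which properties of the edge lengths determine whether $P$ folds?
2. In how many relative positions can two given edges be glued?

The answers are, respectively, equalities only, and polynomially many intervals of positions.

### 3.1 Structure: Perimeter Halving

*Perimeter halving* [DDLO02] glues a closed curve to a path, whose ends are two points that bisect the curve's length. We show that every gluing is assembled from perimeter halvings.

Take a noncrossing partition of the vertices into *blocks*, and pinch each block to a point. Then $\partial P$ becomes a union of *loops*, and the incidences between blocks and loops form a tree. The angle of a block is the sum of the angles of its vertices. A *plan* is such a partition, with each incidence marked *tight* or *loose*, such that:

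1. Each block has angle at most $2\pi$. It is loose in at most one loop, and in none if its angle exceeds $\pi$.
2. Each loop has at most two tight blocks. If it has two, they bisect its length.

**Theorem 1.** *A polygon folds if and only if it has a plan.*

**Proof:** Given a plan, halve the perimeter of each loop so that its tight blocks are ends of the resulting path. These paths form a tree, and $\partial P$ walks around it. A block that is tight in all its loops is a class by itself. Every other block, and every edge point, has angle at most $\pi$, and can acquire a partner in only one loop. So each remaining class consists of at most two such objects, and has angle at most $2\pi$.

Conversely, given a gluing, let the blocks be the vertex sets of its classes. Two edge points that are glued together form a whole class. No block separates them, so they lie on the same loop. Hence each loop walks around a subtree. A class meets a pinched loop in at most two points: two edge points, or a block and an edge point. So the subtree is a path, and the loop is glued by perimeter halving.

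Mark a block tight in a loop if it is an end of this path. Condition 2 follows. A block that is loose in a loop is glued to an edge point of that loop, and condition 1 follows from the angle bound. $\square$

Call a pair of disjoint nonempty sets of edges with equal total length a *tie*.

**Corollary 1.** *(a) Whether $P$ folds depends only on its angles and its ties. (b) A polygon without ties folds if and only if it has at most one reflex vertex.*

**Proof:** Part (a) is immediate. For (b), a polygon with at most one reflex vertex folds by a single perimeter halving. Conversely, consider a plan with $b$ blocks and $l$ loops, and thus $b+l-1$ incidences. Without ties, at most $l$ incidences are tight, so at least $b-1$ are loose. Hence at most one block has angle greater than $\pi$, and that block holds at most one reflex vertex. $\square$

Part (b) gives a sharp form of the conjecture in [DDLO02] that random polygons do not fold. If the edge lengths have a joint density, then almost surely two reflex vertices already prevent folding.

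### 3.2 Structure: Pockets and Darts

A *pocket* on an interval $[x,y]$, $x<y$, is a way of making the interval walk once around a tree, starting and ending at a leaf called the *root*. Every class other than the root $\{x,y\}$ must have angle at most $2\pi$. The interval is *closable* if it has a pocket. The curvature of a pocket is the total curvature of its nonroot classes.

The interval has *sum* $x+y$. It has *type* $(i,j)$ if $v_i\le x<v_{i+1}$ and $v_j<y\le v_{j+1}$, so that its interior vertices are $v_{i+1},\dots,v_j$. We need only types with $0\le j-i<n$. Up to shifts by $n$ there are $n^2$ of them. Define
$$S(i,j)=\{x+y : [x,y]\text{ is closable and has type }(i,j)\},\qquad K(i,j)=\pi+\theta_j-\theta_i .$$

A *junction* on $[x,y]$, $x\le y$, is a sequence $x=z_0<\dots<z_m=y$, $m\ge0$, together with a pocket on each $[z_{t-1},z_t]$. These pockets are its *branches*, and its *angle* is $\sum_t\alpha(z_t)$. Every nonroot class of a pocket forms a junction with the subtrees below it.

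A *dart* is a junction in which every $z_t$ is a vertex and the angle is at most $\pi$. Thus a dart is a piece of boundary, pinched off so that it can be glued to an edge point. A single convex vertex is a dart. The *turn* of a dart on $[v_a,v_b]$ is $\theta_b-\theta_{a-1}$.

**Lemma 1.** *A gluing has total curvature $4\pi$. A pocket of type $(i,j)$ has curvature $K(i,j)>0$. The turn of a dart is positive, and equals $\pi$ minus its angle plus the curvatures of its branches.*

**Proof:** A class of size $d$ has curvature $(2-d)\pi+\sum(\pi-\alpha(z))$, the sum being over its points. The numbers $2-d$ add up to $2$ over a tree, and to $1$ if one leaf is omitted. This gives the first two formulas. A pocket has a nonroot leaf, whose curvature is positive.

For a dart whose branches have curvatures $K_1,\dots,K_m$, the turn is
$$\sum_{t=0}^m(\pi-\alpha(z_t))+\sum_{t=1}^m(K_t-\pi)=\pi-\sum_{t=0}^m\alpha(z_t)+\sum_{t=1}^mK_t .$$
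This is positive if $m\ge1$, and also if $m=0$, because a vertex has angle different from $\pi$. $\square$

The following recurrence is in the spirit of the dynamic programs of [LO96] and [DO07, Ch. 25].

**Lemma 2.** *An interval of type $(i,j)$ is closable if and only if its sum lies in $S(i,j)$. We have $S(i,i)=(2v_i,2v_{i+1})$. For $i<j$, the set $S(i,j)$ is the union of:*

- **(L)** $\bigl(S(k,j)-(v_k-v_{i+1})\bigr)\cap(v_{i+1}+e_j)$, *for each $k$ with $i<k\le j$ such that $[v_{i+1},v_k]$ has a dart;*
- **(R)** $\bigl(S(i,l)+(v_j-v_{l+1})\bigr)\cap(v_j+e_i)$, *for each $l$ with $i\le l<j$ such that $[v_{l+1},v_j]$ has a dart;*
- **(C)** $\{v_{i+1}+v_j\}$, *if $[v_{i+1},v_j]$ has a junction of angle at most $2\pi$.*

**Proof:** An interval of type $(i,i)$ has exactly one pocket, which folds it at its midpoint.

Let $[x,y]$ have type $(i,j)$ with $i<j$ and sum $s$. Put $t=\min(v_{i+1}-x,\ y-v_j)$. A class containing two edge points contains nothing else. So, starting from the root, any pocket must glue $x+u$ to $y-u$ for all $u\le t$, without branching before $u=t$. The rest of the pocket is an arbitrary junction of angle at most $2\pi$ on $[x+t,y-t]$, which we call its *head*. The interval $[x+t,y-t]$ depends only on $i$, $j$, and $s$. This proves the first claim.

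If $s=v_{i+1}+v_j$, the head lies on $[v_{i+1},v_j]$, which gives (C). If $s$ is larger, the head runs from $v_{i+1}$ to the edge point $s-v_{i+1}\in e_j$. Its angle is at most $2\pi$ exactly when it consists of a dart on some $[v_{i+1},v_k]$, followed by a pocket on $[v_k,s-v_{i+1}]$. That pocket has type $(k,j)$ and sum $s+v_k-v_{i+1}$, which gives (L). Smaller $s$ gives (R) symmetrically. $\square$

By induction each $S(i,j)$ is a finite union of intervals, possibly single points. The recurrence alone gives only an exponential bound on their number.

### 3.3 Structure: Rounding the Angles

For $i\le k$, a *straightening* from $e_i$ to $e_k$ is a division of $v_{i+1},\dots,v_k$ into consecutive runs, with a dart on each run. The turns of these darts add up to $\theta_k-\theta_i$. The *uptake* of the straightening is the total length $\sum(v_b-v_a)$ of its darts $[v_a,v_b]$. Let $\Lambda(i,k)$ be the set of all uptakes, so that $\Lambda(i,i)=\{0\}$.

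For example, two consecutive right angles can be two darts, or one dart with the edge between them folded in half. A chain of $m$ such pairs turns by $m\pi$, and its uptakes include all subset sums of $m$ edge lengths. We now show that no such choice of uptake can be had for less turn than $\pi$.

A *packing* of a set $U$ of vertices is a partition of $U$ into groups, each with a *capacity*, $\pi$ or $2\pi$, that is at least its total angle. Its *deficit* is the total capacity minus $\sum_{v\in U}\alpha(v)$. A function $\alpha':U\to\{0,\pi,2\pi\}$ *fills* the packing if its sum over each group equals the capacity of that group.

**Lemma 3.** *Any two packings of $U$ with deficits less than $\pi$ are filled by a common function $\alpha'$.*

**Proof:** Let $A=\sum_{v\in U}\alpha(v)$. The two total capacities are multiples of $\pi$ in $[A,A+\pi)$, so they equal the same number $N\pi$.

Build a network as follows. Join a source to each group of the first packing, and each group of the second packing to a sink. Give each of these arcs the capacity of its group divided by $\pi$. For each $v\in U$, add an arc of unlimited capacity from its first group to its second group.

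The numbers $\alpha(v)/\pi$ define a flow of value $A/\pi>N-1$. The capacities are integers, so there is an integral maximum flow [FF62]. Its value must be $N$, so it saturates every group. Let $\alpha'(v)$ be $\pi$ times the flow on the arc of $v$. $\square$

A similar bipartite graph between two gluings, the vertex matching diagram, is used for a different purpose in [DK26].

A pocket without fold points defines a packing of its interior vertices. The groups are the vertex sets of its nonroot classes. A group has capacity $\pi$ if its class contains an edge point, and $2\pi$ otherwise. The deficit is then the curvature of the pocket.

A dart without fold points also defines a packing: take the packings of its branches, and the group $\{z_0,\dots,z_m\}$ with capacity $\pi$. By Lemma 1 the deficit is the turn of the dart. Note that a pocket of curvature less than $\pi$, or a dart of turn less than $\pi$, has no fold points.

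Given $\alpha'$ on $v_{i+1},\dots,v_j$, fold the chain $[v_i,v_{j+1}]$ onto a line. That is, let $h$ be a continuous real function on the chain, with slope $\pm1$ on each edge, whose slope changes sign exactly at the vertices where $\alpha'\ne\pi$. Let $h_k:\mathbb R\to\mathbb R$ be the affine function that agrees with $h$ on $e_k$.

**Lemma 4.** *Suppose that $\alpha'$ fills the packing of a pocket or dart in this chain that has no fold points.*

*(a) For a pocket of type $(k,l)$ and sum $s$, we have $h_k(x)=h_l(s-x)$ for all $x$.*

*(b) For a dart on $[v_a,v_b]$, we have $h_{a-1}(x)=h_b(x+v_b-v_a)$ for all $x$.*

**Proof:** Set $\alpha'=\pi$ at edge points. Passing any point $z$ then multiplies the slope of $h$ by $(-1)^{1+\alpha'(z)/\pi}$.

Consider a junction $z_0<\dots<z_m$ whose branches satisfy (a). Then $h(z_0)=\dots=h(z_m)$, and the slope at the end of each branch is opposite to the slope at its start. So the slope just after $z_m$ is the slope just before $z_0$ multiplied by
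$$(-1)^m\prod_{t=0}^m(-1)^{1+\alpha'(z_t)/\pi}=(-1)^{1+\sum_t\alpha'(z_t)/\pi}. \tag{1}$$

We prove (a) by induction on $l-k$. There is no fold point, so $k<l$ and the pocket has a head. The branches of the head have fewer interior vertices than the pocket, so they satisfy (a). The head has $\sum_t\alpha'(z_t)=2\pi$, so by (1) the slopes of $h_k$ and $h_l$ are opposite. Also $h_k(z_0)=h_l(z_m)$ and $z_0+z_m=s$. This proves (a).

A dart has $\sum_t\alpha'(z_t)=\pi$, so by (1) the slopes of $h_{a-1}$ and $h_b$ agree. Together with $h(v_a)=h(v_b)$, this proves (b). $\square$

**Lemma 5.** *(a) If $\theta_k-\theta_i<\pi$, then $\Lambda(i,k)$ has at most one element.*

*(b) If $K(i,j)<\pi$, then at most one number has the form*
$$s-\lambda+\rho,\qquad i\le k\le l\le j,\quad \lambda\in\Lambda(i,k),\quad s\in S(k,l),\quad \rho\in\Lambda(l,j).$$
*In particular, $S(i,j)$ has at most one element.*

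**Proof:** (a) Two straightenings, with uptakes $\lambda$ and $\lambda'$, give two packings of $\{v_{i+1},\dots,v_k\}$, each of deficit $\theta_k-\theta_i<\pi$. Fill both by Lemma 3. Applying Lemma 4(b) to each dart in turn gives
$$h_k(x+\lambda)=h_i(x)=h_k(x+\lambda').$$
Since $h_k$ is injective, $\lambda=\lambda'$.

(b) A number of this form comes from two straightenings with a pocket between them. Together they pack $\{v_{i+1},\dots,v_j\}$ with deficit
$$(\theta_k-\theta_i)+K(k,l)+(\theta_j-\theta_l)=K(i,j)<\pi .$$
All three terms are nonnegative, so no fold points occur. Given two such numbers, fill both packings by Lemma 3. For each of them, Lemma 4 gives
$$h_i(x)=h_k(x+\lambda)=h_l(s-\lambda-x)=h_j(s-\lambda+\rho-x).$$
Since $h_j$ is injective, the two numbers are equal. $\square$

**Theorem 2.** *Let $q\ge0$ be an integer. If $K(i,j)<(q+1)\pi$, then $S(i,j)$ is a union of at most $(5n^2)^q$ intervals.*

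**Proof:** It suffices to bound the number of boundary points of $S(i,j)$. Call a boundary point of $S(k,l)$ *primary* if it is one of
$$v_k+v_l,\qquad v_{k+1}+v_l,\qquad v_{k+1}+v_{l+1}.$$
By Lemma 2, any other boundary point is a boundary point of one of the translated sets in (L) or (R). Repeating this, we find that every boundary point of $S(i,j)$ lies in
$$W(i,j)=\{s-\lambda+\rho:\ i\le k\le l\le j,\ \lambda\in\Lambda(i,k),\ s\text{ primary for }S(k,l),\ \rho\in\Lambda(l,j)\}.$$
We prove $|W(i,j)|\le(5n^2)^q$ by induction on $q$.

Let $q=0$. Each $(k,l)$ that occurs has $K(k,l)\le K(i,j)<\pi$. By Lemma 5(b), $S(k,l)$ is a single point, so $s\in S(k,l)$. A second use of Lemma 5(b) gives $|W(i,j)|\le1$.

Let $q\ge1$. An element with $\theta_k-\theta_i<\pi$ and $\theta_j-\theta_l<\pi$ is determined by $k$, $l$, and $s$, by Lemma 5(a). There are at most $3n^2$ such elements.

Suppose instead that $\theta_k-\theta_i\ge\pi$. In the straightening from $e_i$ to $e_k$, let $[v_a,v_b]$ be the first dart with $\theta_b-\theta_i\ge\pi$. The darts before it turn by less than $\pi$ in total, so their uptake $\lambda_0$ is determined by $a$. The element therefore equals
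$$w-(v_b-v_a)-\lambda_0\quad\text{for some }w\in W(b,j).$$
Here $K(b,j)\le K(i,j)-\pi<q\pi$, and there are at most $n^2$ pairs $(a,b)$. So there are at most $n^2(5n^2)^{q-1}$ such elements. The case $\theta_j-\theta_l\ge\pi$ is symmetric. In total,
$$|W(i,j)|\le 3n^2+2n^2(5n^2)^{q-1}\le(5n^2)^q.\qquad\square$$

## 4 Computational Complexity

We turn to three algorithmic questions:

1. How hard is it to find one folding of a polygon?
2. How hard is it to list all of them?
3. How hard is it to find a convex unfolding of a polytope?

In Theorems 3 and 5 the input is the list of lengths and angles, and additions, subtractions, halvings, and comparisons take unit time. Theorems 4 and 6 are in the Turing model.

### 4.1 Complexity: Folding

**Theorem 3.** *In $O(n^5\log n)$ time one can decide whether a polygon folds to a polytope, and find a gluing if it does.*

**Proof:** We compute $S(i,j)$, as a sorted list of maximal intervals, for every type with $K(i,j)\le2\pi$. When $K(i,j)<2\pi$, the list has length $O(n^2)$ by Theorem 2.

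*Junctions.* For $a<b\le a+n$, call $(a,b)$ a *link* if $K(a,b-1)\le2\pi$ and $v_a+v_b\in S(a,b-1)$. Then $[v_a,v_b]$ is closable. Call $(a,b)$ a *bridge* if, for some $m$ with $a\le m<b$, both $K(a,m)$ and $K(m,b-1)$ are less than $2\pi$, and
$$e_m\cap\bigl(S(a,m)-v_a\bigr)\cap\bigl(S(m,b-1)-v_b\bigr)\ne\emptyset .$$
This set consists of the points $z\in e_m$ for which $[v_a,z]$ and $[z,v_b]$ are both closable.

Let $\mu(a,b)$ be the least angle of a junction on $[v_a,v_b]$ made of links. Let $\mu^*(a,b)$ be the least angle when one bridge is also allowed. Both equal $\alpha(v_a)$ when $a=b$. Otherwise
$$\mu(a,b)=\alpha(v_b)+\min_{(k,b)\text{ link}}\mu(a,k),$$
$$\mu^*(a,b)=\alpha(v_b)+\min\Bigl\{\min_{(k,b)\text{ link}}\mu^*(a,k),\ \ \pi+\min_{(k,b)\text{ bridge}}\mu(a,k)\Bigr\},$$
where $a\le k<b$ and an empty minimum is $\infty$.

*The table.* For $d=0,\dots,n-1$, first compute the required sets $S(i,i+d)$ by Lemma 2. Use $\mu\le\pi$ as the test for a dart, and $\mu^*\le2\pi$ as the test in (C). Then compute the links, the bridges, $\mu$, and $\mu^*$ for the pairs $(a,a+d+1)$. Each step uses only entries that are already known.

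Everything recorded is realized by an actual pocket or junction. Conversely, take a pocket of curvature at most $2\pi$. The branches of its head have positive curvatures with total at most $2\pi$. So each has curvature at most $2\pi$, and less than $2\pi$ if there are two or more branches. The dart or junction required by Lemma 2 is therefore made of links and at most one bridge. By induction the table is exact.

*The decision.* We claim that $P$ folds if and only if one of the following holds:

- **(A)** $\mu^*(a,a+n)\le2\pi+\alpha(v_a)$ for some $a$;
- **(B)** $S(i,j)$ meets $S(j,i+n)-L$ for some type $(i,j)$ with $K(i,j)=2\pi$, and hence $K(j,i+n)=2\pi$.

In case (A), identify the two ends of the junction, which are the same vertex of $P$. In case (B), write a common element as $x+y$ with $x\in e_i$ and $y\in e_j$, and join pockets on $[x,y]$ and $[y,x+L]$ at their roots. Either way we obtain a gluing.

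Conversely, the tree of a gluing has a centroid with respect to curvature: a point at which every branch has curvature at most $2\pi$. If some branch has curvature exactly $2\pi$, then a pair of edge points just inside that branch gives (B). Otherwise all branches have curvature less than $2\pi$. The centroid is then not a pair of edge points, whose two branches total $4\pi$, and not a fold point, whose branch has curvature $3\pi$. So it contains a vertex $v_a$ and at most one edge point, which gives (A).

*The time.* Darts have positive turn, so every set used in (L) or (R) has $K<2\pi$. Hence each $S(i,j)$ is formed from $O(n)$ lists of length $O(n^2)$, in $O(n^3\log n)$ time. Testing one pair for a bridge, or one type for (B), takes $O(n^3)$ time. There are $O(n^2)$ types and pairs. A gluing is recovered by tracing back through the table. $\square$

When $P$ is given by coordinates, this algorithm compares sums of square roots, which is not known to be possible in polynomial time. Theorem 1 lets us avoid those comparisons.

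**Theorem 4.** *Given a polygon with rational vertex coordinates, a Turing machine can decide in polynomial time whether it folds to a polytope, and output a plan if it does.*

**Proof:** Put two edges in the same group if the ratio of their lengths is rational. This is easily tested from the squared lengths. Square roots of positive rationals with pairwise irrational ratios are linearly independent over $\mathbb Q$ [Bes40]. So two sets of edges have equal total length exactly when they do so within every group.

Scale each group separately so that its lengths become positive integers. Let $M$ be an integer larger than the sum of all these integers, and multiply the $t$-th group by $M^t$. The new lengths are integers with polynomially many bits, and they have exactly the same ties as the old lengths. Keeping the angles, we obtain a cyclic list with the same plans as $P$. Run Theorem 3 on this list, and convert its gluing to a plan as in Theorem 1.

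The lengths that arise are signed sums of $O(n)$ vertex positions, up to a bounded number of halvings, so they have polynomially many bits. Each angle comparison asks for the sign of a signed sum $\phi$ of $O(n)$ vertex angles and copies of $\pi$. A constant-accuracy approximation either determines this sign or shows that $|\phi|<\pi$. In the latter case the sign is that of $\sin\phi$. We find it exactly, because a positive multiple of $e^{\mathrm i\phi}$ is a product of $O(n)$ complex numbers with rational coordinates. $\square$

### 4.2 Complexity: Enumeration

A polygon can have $2^{\Omega(n)}$ gluing trees [DDLO02], but a table of polynomial size governs all of them.

**Theorem 5.** *The combinatorial gluing trees of a polygon can be listed, each once, with polynomial delay and polynomial space.*

**Proof:** Root each tree at the node containing $v_0$, viewed as a junction on $[v_0,v_n]$. Every other node is a head or a fold point. Every branch misses a leaf of the tree, so it has curvature less than $4\pi$. Build the table of Theorem 3, now admitting all types with $K<4\pi$, also in links and bridges. By Theorem 2 each list has length $O(n^6)$, so this takes polynomial time.

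Encode a tree by listing its nodes in preorder. Write each node as its labels in boundary order, followed by an end mark. This word has length $O(n)$, and it determines and is determined by the labeled tree. Backtracking lists all the words with polynomial delay, provided we can test in polynomial time whether a prefix extends to a word.

First suppose that the prefix ends with a complete node. The labels fix the angle of each listed node and the types of its branches, and we check their consistency directly. Introduce a variable for the position of each listed edge point that lies between two vertices of its junction. Apart from fold points, any other listed edge point is an end of a head. Its position is the sum of that pocket minus the position of a vertex. Every branch has a vertex at one end. So, by induction from the root, the sum of each branch is a constant, or a constant plus one variable.

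By Lemma 2, the prefix extends exactly when the variables can be chosen so that:

- each listed edge point of a junction lies in its edge;
- each pocket whose listed head runs from $v_{i+1}$ to $v_j$ has sum $v_{i+1}+v_j$;
- each unexplored branch of type $(i,j)$ has its sum in $S(i,j)$.

Each requirement involves at most one variable, and confines it to a known union of intervals. So the variables can be tested separately.

If the last node is incomplete, try all choices of its final label, its edge label if any, and the vertices next to that edge label in the junction. There are polynomially many choices. Fill the remaining gaps between vertices with junctions of least angle $\mu$, which involve no variables, and proceed as before. $\square$

### 4.3 Complexity: Unfolding

**Theorem 6.** *Deciding whether a polytope has a convex unfolding is NP-hard, even for doubly covered convex polygons with rational vertices.*

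The polytope will be a thin spindle. A cut that opens it to a convex polygon must spiral from tip to tip, and the numbers of turns between successive vertices must solve an arithmetic problem.

We reduce from Set Splitting, which is NP-complete [GJ79, SP4]: can a finite ground set be 2-colored so that none of some given nonempty subsets is monochromatic? Encoding by residues and by simultaneous approximation is classical [SM73, Lag85]. We need the following version.

**Lemma 6.** *From a Set Splitting instance one can compute, in polynomial time, positive rationals $\varepsilon,\eta_1,\dots,\eta_r$ and progressions $A_i=d_i(2\mathbb Z+\sigma_i)$ for $1\le i<r$, with $d_i>0$ rational and $\sigma_i\in\{0,1\}$, as follows. Consider sequences with $J_0=J_r=0$ and $J_i\in A_i$ for $1\le i<r$.*

*(a) If the instance is splittable, some such sequence has $|J_i-J_{i-1}|\le\eta_i-\varepsilon$ for all $i$.*

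*(b) If some such sequence has $|J_i-J_{i-1}|<\eta_i+\varepsilon$ for all $i$, the instance is splittable.*

**Proof:** Assign the smallest odd primes to the elements, one each, and let $\Pi$ be their product. An integer $N$ that is $\pm1$ modulo each of these primes encodes a coloring. Every coloring arises from some $N$ with $0\le N<\Pi$. A subset is monochromatic exactly when $N\equiv\pm1$ modulo the product of its primes. So we seek an integer that passes a list of tests, each of the form $N\equiv\pm1$ or $N\not\equiv\pm1 \pmod q$, with $q$ odd and $3\le q\le\Pi$.

Put $\beta=2+(q-1)/(2q)$. The distance from $\beta N$ to $\mathbb Z+\frac12$ is $1/(2q)$ if $N\equiv\pm1\pmod q$, and at least $3/(2q)$ otherwise. Give the two kinds of test the following progressions and tolerances:
$$N\equiv\pm1:\quad A=\beta^{-1}(\mathbb Z+\tfrac12),\quad \eta=\beta^{-1}\tfrac1q;$$
$$N\not\equiv\pm1:\quad A=\beta^{-1}\mathbb Z,\quad \eta=\beta^{-1}(\tfrac12-\tfrac1q).$$
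In both cases $0<\eta<\frac14$. Put $\varepsilon=1/(5\Pi)$. The distance from $N$ to $A$ is at most $\eta-\varepsilon$ if $N$ passes the test, and at least $\eta+\varepsilon$ if it fails.

For $t$ tests, let $r=2t+2$ and $\eta_1=\eta_r=\Pi$. Let $A_i=\mathbb Z$ for odd $i$. Let $A_{2k}$ be the progression of the $k$-th test, and let $\eta_{2k}=\eta_{2k+1}$ be its tolerance.

For (a), take $J_i=N$ for odd $i$, and the point of $A_i$ nearest to $N$ for even $i$ with $0<i<r$. For (b), successive odd-indexed terms are integers that differ by less than $\frac12+2\varepsilon<1$. So they all equal one integer $N$, and this integer passes every test. $\square$

**The polytope.** Put $u_1=1$ and $g_0=-\eta_1/2$, and define
$$g_i=g_{i-1}+\eta_iu_i\quad(1\le i\le r),\qquad u_{i+1}=u_i+g_i/d_i\quad(1\le i<r). \tag{2}$$
Then $g_0<0<g_1<\dots<g_r$, and the $u_i$ increase. Put $w_i=1/u_i$ and $w_0=w_{r+1}=0$. Define increasing abscissas by
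$$x_0=0,\qquad x_{i+1}=x_i+(w_i-w_{i+1})/g_i .$$
The recurrence (2) is linear, so all these rationals have polynomially many bits.

The piecewise linear function $w$ with $w(x_i)=w_i$ has slope $-g_i$ on $[x_i,x_{i+1}]$. It is concave, and its slope drops by $\eta_iu_i$ at $x_i$.

Label $1,\dots,r$ *upper* or *lower*, so that $i$ and $i+1$ have the same label exactly when $\sigma_i=0$. Write $w=f^++f^-$, where $f^\pm$ are concave and vanish at $x_0$ and $x_{r+1}$, $f^+$ bends only at upper indices, and $f^-$ only at lower indices. Let $Q$ be the doubly covered convex polygon
$$\{(x,y):\ x_0\le x\le x_{r+1},\ \ -\delta f^-(x)\le y\le\delta f^+(x)\}.$$
It has exactly one vertex $p_i$ at each abscissa $x_i$.

To choose $\delta$, let $M\ge2$ be an integer with polynomially many bits that bounds $r$, all the numbers $\varepsilon,\eta_i,d_i,u_i,|g_i|,x_{i+1}-x_i$, and their reciprocals. Write $O^*(\delta^k)$ for a quantity of absolute value at most $M^{O(r)}\delta^k$, with an absolute constant in the exponent. Take $\delta=M^{-cr}$ for a sufficiently large absolute integer $c$. Then $Q$ is computable in polynomial time.

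Every side of the polygon has slope at most $2M\delta$ in absolute value. For $1\le i\le r$, the exterior angle at $p_i$ is
$$\tau_i=\delta\eta_iu_i+O^*(\delta^3). \tag{3}$$
So $p_0$ and $p_{r+1}$ are the only points of $Q$ with total angle at most $\pi$.

A cut tree contains every vertex, and each of its leaves becomes a single point of the unfolding. The cut tree of a convex unfolding of $Q$ is therefore a *good path*: a simple path from $p_0$ to $p_{r+1}$, through all the vertices, with angle at most $\pi$ on both sides everywhere. Such a path is geodesic between vertices. Conversely, cutting along a good path yields a flat disk with all boundary angles at most $\pi$, which is a convex polygon.

**Headings.** Let *slab $i$* be the part of $Q$ with $x_i\le x\le x_{i+1}$. For $1\le i\le r$, its upper and lower sides, extended to the right, meet at an angle
$$\omega_i=\delta g_i+O^*(\delta^3).$$
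So the slab is part of a cone of total angle $2\omega_i$. For $i=r$ the apex is $p_{r+1}$. A point of the slab with abscissa $x$ lies at distance
$$R=\frac{w(x)}{g_i}\bigl(1+O^*(\delta^2)\bigr)$$
from the apex.

Orient $Q$. The *heading* $\psi$ of a path in the slab is its signed angle from the direction toward the apex. Developing the cone in the plane shows two facts about a geodesic in the slab: $R\sin\psi$ is constant, and the change in $\psi$ equals the signed angle swept around the apex.

Suppose that a path passes through $p_i$ from left to right, where $1\le i\le r$. Let $a_i$ be its signed angle to the side arriving at $p_i$, and $b_i$ its signed angle to the side leaving $p_i$. These two sides split the total angle at $p_i$ into two halves of $\pi-\tau_i$. Hence the angles on the two sides of the path are $\pi-\tau_i\pm(a_i-b_i)$. Both are at most $\pi$ exactly when
$$|a_i-b_i|\le\tau_i . \tag{4}$$

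**Lemma 7.** *Along a good path $x$ increases strictly, and all headings are $O^*(\delta)$. Its first and last segments are the sides $p_0p_1$ and $p_rp_{r+1}$.*

**Proof:** The path leaves $p_0$ along a straight segment, so it reaches $x_1$ at an angle at most $2M\delta$ to the positive $x$-direction.

Suppose that it reaches $x_i$, $1\le i<r$, at a small angle $\varphi$. Using (4) if it passes through $p_i$, it enters slab $i$ with $|\psi|\le\varphi+O(M\delta)$. Within the slab $R$ varies by a factor of at most $2M$, and $R\sin\psi$ is constant. By continuity, $|\psi|$ remains $O(M\varphi+M^2\delta)$. So $x$ keeps increasing, and the path reaches $x_{i+1}$ at an angle $O(M\varphi+M^2\delta)$. By induction all these angles are $M^{O(r)}\delta$, and hence small.

In the last slab, put $\rho=R|\sin\psi|=O^*(\delta)$, and suppose that $\rho>0$. Then the path develops to a line that misses the apex. As it approaches the apex with $R\ge2\rho$, we have $|\psi|\le\pi/6$, so $x$ increases. The part with $R\le2\rho$ stays in the slab, and sweeps an angle $2\pi/3>2\omega_r$. Its two points at polar angles $\pm\omega_r$ from the closest approach are the same point of $Q$. This contradicts simplicity. (A similar argument is applied to a bipyramid in [DDLO00].)

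So $\rho=0$, and the path runs straight to $p_{r+1}$. It crosses each abscissa only once and must visit $p_1$ and $p_r$, which gives the last claim. $\square$

**Lemma 8.** *Let $1\le i<r$. For any geodesic from $p_i$ to $p_{i+1}$ in slab $i$ with headings $O^*(\delta)$, there is $J_i\in A_i$ such that*
$$b_i=\delta u_iJ_i+O^*(\delta^3),\qquad a_{i+1}=\delta u_{i+1}J_i+O^*(\delta^3). \tag{5}$$
*Conversely, every $J_i\in A_i$ with $|J_i|\le M^2$ arises from such a geodesic, along which $x$ increases strictly.*

**Proof:** The initial and final headings are $b_i$ and $a_{i+1}$. In the developed cone, copies of the upper and lower sides alternate at angular intervals $\omega_i$. So the geodesic sweeps an angle $m\omega_i$ with $m\in2\mathbb Z+\sigma_i$. This angle equals $a_{i+1}-b_i$, so $m=O^*(1)$. The two facts about geodesics now give
$$a_{i+1}-b_i=m\delta g_i+O^*(\delta^3),\qquad b_i/u_i=a_{i+1}/u_{i+1}+O^*(\delta^3).$$
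By (2), $u_{i+1}-u_i=g_i/d_i$. Solving the two equations yields (5) with $J_i=md_i$.

Conversely, put $m=J_i/d_i$. In the developed cone, join $p_i$ by a straight segment to the copy of $p_{i+1}$ at relative polar angle $m\omega_i=O^*(\delta)$. The distances of these two points from the apex differ by at least $1/(2M)$, so the headings along the segment are $O^*(\delta)$. Hence $x$ increases along it, and it stays in the slab. $\square$

**Proof of Theorem 6:** Consider a path made of the side $p_0p_1$, geodesics as in Lemma 8, and the side $p_rp_{r+1}$. It has $a_1=b_r=0$. Put $J_0=J_r=0$. By (3) and (5), for $1\le i\le r$,
$$\frac{\tau_i-|a_i-b_i|}{\delta u_i}=\eta_i-|J_i-J_{i-1}|+O^*(\delta^2). \tag{6}$$
By the choice of $\delta$, the error term has absolute value less than $\varepsilon$.

If $Q$ has a convex unfolding, its good path has this form by Lemma 7. By (4) the left side of (6) is nonnegative, so the instance is splittable by Lemma 6(b).

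If the instance is splittable, take the sequence of Lemma 6(a). It satisfies $|J_i|\le\sum_k\eta_k\le M^2$, so Lemma 8 provides a path of this form. The path is simple because $x$ increases along it, and it satisfies (4) by (6). It is therefore a good path, and $Q$ has a convex unfolding. $\square$

## 5 Open Problems

1. Can the running time in Theorem 3 be reduced substantially?
2. Can the gluing trees of a polygon be *counted* in polynomial time? The angle bound at a single node resembles a knapsack constraint.
3. The polytopes in Theorem 6 are flat and extremely thin. Is there a pseudopolynomial algorithm for finding convex unfoldings? Is the problem in NP?
4. Can one decide in polynomial time whether a polygon folds to a *prescribed* polytope?
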